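\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.3in,right=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\lk}{lk}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}

\title{Separating collapsible complexes from\\ non-contractible ones is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that it is NP-hard to distinguish collapsible $4$-dimensional simplicial
complexes from complexes that are not even simply connected. Hence, unless
$\mathrm{P}=\mathrm{NP}$, no class lying between the collapsible and the
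contractible complexes can be recognized in polynomial time. Likewise, it is
NP-hard to distinguish shellable $d$-complexes from non-simply connected ones for
$d\ge2$, and shellable $d$-spheres from non-spheres for $d\ge 9$. Tancer proved
that collapsibility itself is NP-hard, using instances that are all contractible.
\end{abstract}

\section{Introduction}

No algorithm decides whether a finite simplicial complex is contractible. In
dimension at least $4$ this goes back to Novikov (see \cite[\S10]{VKF74} and the
appendix of \cite{Tan16}), and MacManus and Vankov \cite{MV26} have recently
proved it in dimension $2$. One therefore works with sufficient conditions. The
standard one is Whitehead's collapsibility, and Tancer \cite{Tan16} showed that
testing it is NP-complete.

Usually, however, one collapses a complex in order to learn that it is
contractible, and any other proof of contractibility would do equally well.
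Tancer's theorem does not limit such proofs, because his reduction produces a
contractible complex from every formula. It leaves room for a polynomial-time test
that accepts all collapsible complexes and only contractible ones. Such a test
could subdivide, expand, compute homology, or simplify a presentation of the
fundamental group. We prove that none exists unless $\mathrm{P}=\mathrm{NP}$.

We say that it is \emph{NP-hard to distinguish} a class $\mathcal Y$ from a class
$\mathcal N$ if some polynomial-time algorithm turns satisfiable formulas into
members of $\mathcal Y$ and unsatisfiable formulas into members of $\mathcal N$.
Then \emph{every} class that contains $\mathcal Y$ and avoids $\mathcal N$ is
NP-hard to recognize.

\begin{theorem}\label{t:main}
For every fixed $d\ge4$, it is NP-hard to distinguish collapsible $d$-dimensional
simplicial complexes from acyclic ones with non-trivial fundamental group.
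\end{theorem}

The same holds for shellability, and even for the stronger property of vertex
decomposability.

\begin{theorem}\label{t:spheres}
Let $d$ be fixed. It is NP-hard to distinguish
\begin{enumerate}
\item vertex decomposable $d$-balls from triangulated acyclic PL $d$-manifolds
that are not simply connected, if $d\ge9$;
\item vertex decomposable $d$-spheres from triangulated PL homology $d$-spheres
that are not simply connected, if $d\ge 9$;
\item vertex decomposable pure $d$-complexes from Cohen--Macaulay $d$-complexes
that are not simply connected, if $d\ge2$.
\end{enumerate}
\end{theorem}

The range of dimensions in item 3 is optimal. Theorem~\ref{t:main} fails for
$d=2$ unless $\mathrm{P}=\mathrm{NP}$, since $2$-complexes can be collapsed
greedily. We do not settle $d=3$. That case is tied to the Andrews--Curtis
problem; see Section~\ref{s:conclusion}.

\heading{Previous work.}
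Tancer's result builds on work of E\u{g}ecio\u{g}lu and Gonzalez \cite{EG96} and
of Malgouyres and Franc\'es \cite{MF08}. Paolini \cite{Pao18} extended it to
collapses onto subcomplexes of prescribed dimension. Goaoc, Pat\'ak, Pat\'akov\'a,
Tancer and Wagner \cite{GPPTW19} proved that shellability is NP-complete for
$d\ge2$, and Pat\'ak and Tancer \cite{PT23} proved this for $3$-balls. Each of
these theorems treats one property, and the difficulty is built into the
triangulation. In our reduction the answer is a topological invariant of the
output. This is why all intermediate properties are covered at once. For example,
Theorem~\ref{t:main} applies to being collapsible after any prescribed number of
barycentric subdivisions or elementary expansions. Item 3 of
Theorem~\ref{t:spheres} applies to shellable, constructible and homotopy
Cohen--Macaulay complexes.

Undecidability theorems such as those of \cite{VKF74,MV26} do not give our
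results either. Collapsibility is decidable, so their positive instances cannot
all be collapsible.

\heading{Links to discrete Morse theory.}
A Morse matching replaces a complex by a homotopy equivalent CW complex with fewer
cells. Optimal matchings are NP-hard to find \cite{JP06} and to approximate
\cite{BR19}. The next statement shows that no other method of simplification
escapes this difficulty.

\begin{corollary}\label{c:morse}
Let $\varepsilon>0$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time
algorithm replaces every $4$-complex by a homotopy equivalent CW complex in such a
way that collapsible inputs with $n$ faces, $n$ large, yield fewer than
$n^{1-\varepsilon}$ cells.
\end{corollary}

\begin{proof}
Fix an integer $c$ with $c/(c+1)\ge1-\varepsilon$. Given a complex with $N$ faces
from Theorem~\ref{t:main}, take the wedge of $N^c$ copies. It has $n\le N^{c+1}$
faces. Either it is collapsible or, by Grushko's theorem, its fundamental group
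needs at least $N^c\ge n^{1-\varepsilon}$ generators.
\end{proof}

\heading{Links to sphere recognition.}
In spite of Novikov's theorem, heuristics based on collapses, bistellar flips and
group presentations recognize many spheres in practice \cite{BL14,JLLT22}. One
might hope to prove that some such procedure succeeds at least on all well-behaved
triangulations. By Theorem~\ref{t:spheres}, if $\mathrm{P}\ne\mathrm{NP}$, then
every polynomial-time procedure that never accepts a non-sphere fails on some
vertex decomposable $9$-spheres.

\section{Preliminaries}

\heading{Complexes and polyhedra.}
Simplicial complexes are finite, and algorithms receive them as lists of faces.
The \emph{order complex} of a poset has the chains as its faces. The barycentric
subdivision $\sd K$ is the order complex of the poset of non-empty faces of $K$.
A simplicial map $f$ induces a simplicial map $\sd f$ of barycentric subdivisions.
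A face also stands for the complex of all its subfaces. Polyhedra are compact,
subdivisions are linear, and homology is integral. We refer to \cite{RS72,Hud69}
for PL topology and to \cite{Bjo95} for shellability and related notions.

\heading{Collapses.}
An \emph{elementary collapse} removes two non-empty faces $\sigma\subset\tau$,
where $\tau$ is the only face properly containing $\sigma$. We write
$K\searrow L$ if elementary collapses lead from $K$ to $L$, and $K$ is
\emph{collapsible} if $L$ can be a vertex. We use the following standard facts
freely.
\begin{itemize}
\item A cone collapses to its apex. If $K\searrow L$, then $\sd K\searrow\sd L$.
\item If the link of a vertex $v$ is collapsible, then $K$ collapses to the
complex obtained by deleting $v$.
\item If $L\searrow L_0$ and $L\cap R\subseteq L_0$, then
$L\cup R\searrow L_0\cup R$.
\end{itemize}
For polyhedra, $\searrow$ denotes the usual PL collapse. Every PL collapse is
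simplicial in some triangulation \cite[Chapter II]{Hud69}.

\heading{Subdivisions.}
The next theorem follows from work of Chillingworth \cite{Chi67}. Adiprasito and
Benedetti \cite{AB20} proved it in all dimensions.

\begin{theorem}\label{t:subdiv}
Let $K\searrow L$ with $\dim K\le3$. If $K'$ is a subdivision of $K$ and $L'$ is
the induced subdivision of $L$, then $\sd K'\searrow\sd L'$.
\end{theorem}

\begin{lemma}\label{l:pullback}
Let $f\colon A\to K$ be simplicial, let $A$ have $a$ faces, and let $K'$ be a
subdivision of $K$ with $n$ vertices. Then $A$ has a subdivision $A'$ with at most
$an$ vertices such that $f\colon A'\to K'$ is simplicial.
\end{lemma}

\begin{proof}
The polytopes $\alpha\cap f^{-1}(\beta)$, for $\alpha\in A$ and $\beta\in K'$,
subdivide $A$. Let $x$ be a vertex of this subdivision, and let $\alpha$ and
$\beta$ be the faces whose relative interiors contain $x$ and $f(x)$. Then
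$\alpha\cap f^{-1}(\beta)=\{x\}$, and this polytope has dimension
$\dim\beta+\dim\alpha-\dim f(\alpha)$. So $\beta$ is a vertex, and $x$ is
determined by $(\alpha,\beta)$. Now triangulate the polytopes without adding
vertices.
\end{proof}

\heading{Groups.}
A finitely presented group has \emph{polynomial Dehn function} if every word $w$
representing $1$ bounds a van Kampen diagram whose number of regions is polynomial
in the length $|w|$. Our reduction starts from the following result of Sapir,
Birget and Rips \cite{SBR02}; see also \cite{BORS02}.

\begin{theorem}\label{t:sbr}
There is a finitely presented group $G$ with polynomial Dehn function and
NP-complete word problem.
\end{theorem}

\section{The approach by Novikov and what it lacks}\label{s:approach}

Novikov's argument, following Adian and Rabin, turns a word $w$ in the generators
of a group into an acyclic complex $X(w)$ that is contractible if and only if
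$w=1$. We do the same with the group $G$ of Theorem~\ref{t:sbr}. If $w=1$, then
$X(w)$ has a short proof of contractibility. Still, $X(w)$ need not have a single
free face.

It is classical that a contractible complex becomes collapsible after suitable
expansions \cite{Wal66}, or after multiplication by a cube and suitable
subdivision \cite{Coh75}. These modifications depend on the proof of
contractibility, which the reduction does not know. Subdivision can be avoided by
letting the dimension of the cube grow \cite{AB17}, but we need fixed dimension
and polynomial size.

Our main step is a single expansion that serves all short proofs simultaneously. We
attach to $X(w)$ a telescope of mapping cylinders whose levels are so rich that
every small $3$-complex mapping to one level embeds in the next. The telescope
always collapses back onto its base, so the homotopy type is unchanged. If $w=1$,
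we can instead collapse it onto a subtelescope that encodes a van Kampen diagram,
and then collapse that subtelescope in the opposite direction, away from the base.

Each level costs a polynomial factor, so the number of levels must be constant.
For this reason we arrange that, when $w=1$, one cylinder leads from $X(w)$ to a
subdivision of a contractible complex $B$ that does not depend on $w$.

\section{Cylinders and the universal telescope}\label{s:telescope}

\heading{Cancellable maps.}
We first describe the maps whose cylinders can be collapsed backwards.

\begin{definition}
Let $f\colon P\to Q$ be a PL map. A \emph{state} is a pair $(P_0,Q_0)$ of
subpolyhedra with $f(P_0)\subseteq Q_0$. A \emph{move} passes from a state
$(P_0,Q_0)$ to a state $(P_1,Q_1)$ with $P_1\subseteq P_0$ and
$Q_1\subseteq Q_0$, in one of three ways:
\begin{itemize}
\item[(S)] $P_0\searrow P_1$ and $Q_1=Q_0$ (a collapse of the source);
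\item[(T)] $Q_0\searrow Q_1$ and $P_1=P_0$ (a collapse of the target);
\item[(E)] $f$ maps $P_0\setminus P_1$ bijectively onto $Q_0\setminus Q_1$ (an
excision).
\end{itemize}
The map is \emph{cancellable} if some sequence of moves leads from $(P,Q)$ to
$(\emptyset,\emptyset)$. A simplicial map is \emph{simplicially cancellable} if
this can be done with subcomplexes and simplicial collapses.
\end{definition}

Fix a cancelling sequence of moves. We call triangulations of $P$ and $Q$
\emph{adapted} if all states consist of subcomplexes and if, on the polyhedra
involved in each collapse, they subdivide a triangulation in which that collapse
is simplicial. Adapted triangulations exist, by taking common subdivisions, and
their subdivisions are again adapted.

\begin{lemma}\label{l:adapted}
Let $f$ be a cancellable map between polyhedra of dimension at most $3$ that is
simplicial in some adapted triangulations. Then $\sd f$ is simplicially
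cancellable.
\end{lemma}

\begin{proof}
Theorem~\ref{t:subdiv} takes care of (S) and (T). In a move (E), the map $f$
induces a dimension-preserving bijection between the removed faces. Hence $\sd f$
induces such a bijection between the chains whose largest element is removed.
\end{proof}

We write $Q'\rhd Q$ if there is a finite chain
$Q'=Q_r\to Q_{r-1}\to\dots\to Q_0=Q$ of cancellable maps between polyhedra of
dimension at most $3$. The following is a one-directional variant of Wall's
theorem on formal deformations \cite{Wal66}. We prove it in
Section~\ref{s:sequences}.

\begin{proposition}\label{p:chain}
If $B$ is a contractible polyhedron of dimension at most $3$, then
$\mathrm{point}\rhd B$.
\end{proposition}

\heading{Cylinders.}
Let $f\colon A\to K$ be simplicial. Take the disjoint union of the posets of
non-empty faces of $A$ and of $K$, and add the relations $\beta<\alpha$ for all
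$\beta\in K$ and $\alpha\in A$ with $\beta\subseteq f(\alpha)$. The order complex
of this poset is the \emph{cylinder} $C(A,K)$. It is Whitehead's simplicial
mapping cylinder, in the form used by Barmak and Minian \cite{BM08}. It contains
$\sd A$ and $\sd K$, and its dimension is at most $\max(\dim K,\dim A+1)$. A state
$(A_0,K_0)$ consisting of subcomplexes gives a subcomplex $C(A_0,K_0)$.

\begin{lemma}\label{l:cylinder}
\leavevmode
\begin{enumerate}
\item $C(A,K)\searrow C(A_0,K)$ for every subcomplex $A_0$ of $A$. In particular,
$C(A,K)\searrow\sd K$.
\item If $f$ is simplicially cancellable, then $C(A,K)\searrow\sd A$.
\end{enumerate}
\end{lemma}

This proof is also in Section~\ref{s:sequences}. By Lemmas~\ref{l:adapted}
and~\ref{l:cylinder}, cancellable maps in dimension at most $3$ are homotopy
equivalences.

\heading{The universal telescope.}
Let $K$ be a complex of dimension at most $3$ with vertex set $V$. Its
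\emph{blow-up} $K[m]$ has vertex set $V\times\{1,\dots,m\}$. The faces of $K[m]$
are the sets of at most four vertices whose projection to $V$ is a face of $K$.
The projection $K[m]\to K$ is simplicial. Put $K_0=K$ and $K_i=K_{i-1}[m]$, and
define
\[
U(K,m,r)=C(K_1,K_0)\cup C(K_2,K_1)\cup\dots\cup C(K_r,K_{r-1}),
\]
where consecutive cylinders share $\sd K_i$. This complex has dimension at most
$4$. As $K_i$ has $|V|m^i$ vertices, for fixed $r$ it can be built in time
polynomial in $|V|$ and $m$.

\begin{proposition}\label{p:telescope}
\leavevmode
\begin{enumerate}
\item $U(K,m,r)\searrow\sd K$.
\item Suppose that there are simplicially cancellable maps
$A_r\to\dots\to A_1\to A_0=K$, where $A_r$ is a point and each of
$A_1,\dots,A_r$ has dimension at most $3$ and at most $m$ vertices. Then
$U(K,m,r)$ is collapsible.
\end{enumerate}
\end{proposition}

\begin{proof}
For item 1, apply Lemma~\ref{l:cylinder}(1) to the cylinders in the order
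$i=r,\dots,1$.

For item 2, denote the maps by $f_i\colon A_i\to A_{i-1}$. Suppose that $A_{i-1}$
has been identified with a subcomplex of $K_{i-1}$. Number the vertices of $A_i$
as $v_1,v_2,\dots$. Then $v_j\mapsto(f_i(v_j),j)$ identifies $A_i$ with a
subcomplex of $K_i$, on which the projection is $f_i$.

For $i=r,\dots,1$ in turn, collapse $C(K_i,K_{i-1})$ to
\[
C(A_i,K_{i-1})=C(A_i,A_{i-1})\cup\sd K_{i-1}.
\]
At that time the rest of the telescope meets this cylinder only within
$\sd A_i\cup\sd K_{i-1}$, which is kept. We arrive at
$C(A_1,A_0)\cup\dots\cup C(A_r,A_{r-1})$. Now for $i=1,\dots,r$ in turn, collapse
$C(A_i,A_{i-1})$ to $\sd A_i$ by Lemma~\ref{l:cylinder}(2). A point remains.
\end{proof}

\section{Construction of the reduction}\label{s:construction}

Fix the group $G$ of Theorem~\ref{t:sbr}. Everything in this section is
independent of the input until we define $X(w)$.

\heading{The group $\Gamma$.}
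We use a construction from the theory of high-dimensional knot groups; see
Gonz\'alez-Acu\~na, Gordon and Simon \cite{GGS10}.

\begin{lemma}\label{l:group}
There are a finitely presented group $\Gamma\supseteq G*\langle z\rangle$, with
$z$ of infinite order, and an element $u\in\Gamma$ with the following properties.
\begin{enumerate}
\item $H_1(\Gamma)\cong\Z$ is generated by $u$, the subgroup $G*\langle z\rangle$
maps to zero in $H_1(\Gamma)$, and $H_2(\Gamma)=0$.
\item The normal closure of $u$ is $\Gamma$.
\item If $1\neq w\in G$, then $u$ and $wzw^{-1}z^{-1}$ freely generate a free
group of rank $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G*\langle z\rangle$ is generated by finitely many elements of infinite
order, namely $z$ and the products $xz$ for generators $x$ of $G$. Amalgamate each
of them with an element of infinite order in its own copy of $\mathrm{SL}_3(\Z)$.
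This embeds $G*\langle z\rangle$ in a finitely presented perfect group $H$.
Identify $H$ with $H\times1$ and put
\begin{align*}
\Lambda&=\langle H\times H,\,s,\,t\mid s^{-1}(1,h)s=(h,1),\ t^{-1}(1,h)t=(h,h)
\text{ for } h\in H\rangle,\\
\Gamma&=\langle\Lambda,\,u\mid u^{-1}su=s^2,\ u^{-1}tu=t^2\rangle .
\end{align*}
The group $\Lambda$ is a double HNN extension of $H\times H$. Killing $H\times H$
retracts it onto the free group $F=\langle s,t\rangle$. So $\Gamma$ is an HNN
extension of $\Lambda$, and both groups are finitely presented.

Since $H$ is perfect, $H_2(H\times H)=H_2(H)^2$. In the Mayer--Vietoris sequence
of $\Lambda$, the map $H_2(H)^2\to H_2(H\times H)$ is $(a,b)\mapsto(-a-b,a)$,
which is onto. Hence $H_2(\Lambda)=0$, and $H_1(\Lambda)$ is freely generated by
$s$ and $t$. In the sequence of $\Gamma$, the map $H_1(F)\to H_1(\Lambda)$ is an
isomorphism. Item 1 follows.

Killing $u$ kills $s$ and $t$. Then $(h,1)=(1,h)=(h,1)(1,h)$ for all $h$, which
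gives item 2.

Finally, if $w\ne1$, then $g=wzw^{-1}z^{-1}$ has infinite order. The retraction
onto $F$ kills $g$, so no non-trivial power of $g$ lies in $F$. Item 3 now follows
from Britton's lemma.
\end{proof}

\heading{Attaching a disc.}
Let $v_0,v_1,\dots,v_\ell=v_0$ be a closed edge path in a complex $L$, with
$\ell\ge3$. To \emph{attach a disc} along it, add new vertices $c$ and $y_j$, and
the triangles $v_jv_{j+1}y_j$, $v_{j+1}y_jy_{j+1}$ and $y_jy_{j+1}c$, with indices
modulo $\ell$. Topologically, this attaches a $2$-cell. If one triangle containing
$c$ is removed, the rest collapses to $L$.

\heading{The complex $B$.}
Take a finite presentation complex of $\Gamma$. As $H_2(\Gamma)=0$, Hopf's theorem
shows that all its $2$-dimensional homology classes are spherical. Attach
$3$-cells along a basis of these classes. Up to homotopy equivalence, we obtain a
simplicial complex of dimension at most $3$ with fundamental group $\Gamma$ and
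the homology of a circle.

Take the wedge of two copies at a vertex $o$. Its fundamental group is
$\Gamma_1*\Gamma_2$, where subscripts indicate the copy. Attach two discs along
loops representing $u_1$ and $u_2$, and call the resulting polyhedron $B$. By
Lemma~\ref{l:group} it is simply connected and acyclic, hence contractible.

Proposition~\ref{p:chain} gives a chain of cancellable maps from a point to $B$.
Choose triangulations adapted to all of them. Then subdivide further so that all
maps in the chain are simplicial \cite[Chapter 2]{RS72}. We obtain a fixed chain
\begin{equation}\label{e:chain}
\mathrm{point}=A_r\to\dots\to A_1\to A_0,
\end{equation}
where $A_0$ triangulates $B$.

We may assume that $A_0$ is so fine that the interior of the $i$th disc contains a
closed triangle $\Delta_i$ of $A_0$. Let $M$ be $A_0$ without the two faces
$\Delta_1,\Delta_2$. Then $M$ deformation retracts to the wedge above. Orient
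$\partial\Delta_i$ and choose an edge path $q_i$ from $o$ to $\partial\Delta_i$ so
that $q_i\cdot\partial\Delta_i\cdot q_i^{-1}$ represents $u_i$ in $\pi_1(M,o)$.
Also fix edge loops at $o$ for $z$ and for the generators of $G$, in both copies.

\heading{The complexes $X(w)$ and $K(w)$.}
Let $w$ be a word in the generators of $G$. Let $g_i\in\Gamma_i$ be the copy of
$wzw^{-1}z^{-1}$, and let $\omega_i$ be the concatenation of fixed loops that
spells it. The complex $X(w)$ is obtained from $M$ by attaching discs $D_1,D_2$
along
\[
\gamma_1=\partial\Delta_1\cdot q_1^{-1}\omega_2\,q_1,\qquad
\gamma_2=\partial\Delta_2\cdot q_2^{-1}\omega_1\,q_2 .
\]
These impose the relations $u_1g_2=u_2g_1=1$. Such crosswise relations were used
by Bridson \cite{Bri15} for balanced presentations. Finally,
\[
K(w)=U\bigl(\sd X(w),\,m,\,r+1\bigr),\qquad m=(|w|+2)^\kappa,
\]
where the constant $\kappa$ is chosen in the next section. The complex $K(w)$ has
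dimension at most $4$ and is computable in polynomial time.

\section{Collapsibility of $K(w)$}\label{s:collapse}

We show that $K(w)$ is collapsible if $w=1$ in $G$, and that otherwise it is
acyclic but not simply connected. Attaching a $d$-simplex at a vertex makes the
dimension exactly $d$. Thus Theorem~\ref{t:main} follows from
Theorem~\ref{t:sbr}.

\heading{Trivial words.}
Assume that $w=1$. Below, `polynomial' means bounded by a fixed polynomial in
$|w|$.

\heading{Step 1.}
A \emph{walk} in $M$ is a sequence of vertices in which consecutive vertices are
equal or adjacent. An \emph{elementary change} inserts a vertex $y$ between
consecutive vertices $x,x'$ such that the set $\{x,y,x'\}$ is a face, or it undoes
such an insertion. Walks that are homotopic relative to their ends differ by
finitely many elementary changes, where a constant walk is written as $x,x$.

The word $w$ bounds a van Kampen diagram with polynomially many regions and edges.
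Dismantling it reduces $w$ to the empty word by polynomially many applications of
relators and free cancellations. There are finitely many types of these steps, and
each is realized in $M$ by a bounded number of elementary changes. So polynomially
many elementary changes turn the closed walk $\gamma_i$ into $\partial\Delta_i$.
They leave the three vertices of $\partial\Delta_i$ in place, so all the closed
walks involved have length at least $3$.

\heading{Step 2.}
Consider two closed walks that differ by an elementary change. Represent them by
two disjoint abstract cycles, and join the cycles by a zigzag of triangles, with
one extra triangle at the inserted vertex. This is a triangulated annulus with a
simplicial map to $M$.

Stack these annuli for the changes of Step 1, and close the end corresponding to
$\gamma_i$ with an abstract copy of the disc $D_i$. We get a triangulated disc
$E_i$ of polynomial size and a simplicial map $E_i\to X(w)$ that takes
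$\partial E_i$ isomorphically onto $\partial\Delta_i$. By F\'ary's theorem on
straight-line drawings, $E_i$ can be realized as a subdivision of the triangle
$\Delta_i$. Hence $A_0'=M\cup E_1\cup E_2$ is a subdivision of $A_0$. It comes
with a simplicial map $g\colon A_0'\to X(w)$ that is the identity on $M$.

\heading{Step 3.}
The map $g$ is simplicially cancellable. Indeed, pick a triangle $e_i$ of $D_i$
containing the central vertex. Exactly one triangle $e_i'$ of $A_0'$ maps onto
$e_i$. Excise $e_i'$ and $e_i$ for $i=1,2$. What is left of $E_i$ collapses to
$\partial E_i$, so the source collapses to $M$. Then the target collapses to $M$,
and a last excision removes everything.

\heading{Step 4.}
Apply Lemma~\ref{l:pullback} successively along the chain \eqref{e:chain},
starting from $A'_0$. We get subdivisions $A_i'$ of $A_i$ in which the maps are
simplicial. The number of vertices grows by a constant factor at each of the $r$
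steps, so all $A_i'$ have polynomial size. They are still adapted. By
Lemma~\ref{l:adapted}, all $r+1$ maps in
\[
\mathrm{point}=\sd A_r'\to\dots\to\sd A_0'\to\sd X(w)
\]
are simplicially cancellable. We choose $\kappa$ so that, for every trivial word
$w$, each $\sd A_i'$ has at most $(|w|+2)^\kappa$ vertices. By
Proposition~\ref{p:telescope}(2), $K(w)$ is collapsible.

\heading{Non-trivial words.}
By Proposition~\ref{p:telescope}(1), $K(w)$ is homotopy equivalent to $X(w)$. The
only non-zero reduced homology group of $M$ is $H_1(M)$, with basis $u_1,u_2$.
Since $g_1$ and $g_2$ are null-homologous, $X(w)$ is acyclic. Moreover,
\[
\pi_1X(w)=\langle\Gamma_1*\Gamma_2\mid u_1=g_2^{-1},\ g_1=u_2^{-1}\rangle .
\]
If $w\ne1$, then by Lemma~\ref{l:group}(3) this is an amalgamated product of
$\Gamma_1$ and $\Gamma_2$ over a free group of rank $2$. It contains $\Gamma$, and
so it is non-trivial.

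\section{Collapsing and cancelling sequences}\label{s:sequences}

We now supply the two postponed proofs.

\begin{proof}[Proof of Lemma~\ref{l:cylinder}(1)]
We use induction on $\dim A$. It suffices to delete one maximal face $\alpha$ of
$A$. As a vertex of the cylinder, $\alpha$ has link $C(\partial\alpha,f(\alpha))$.
By induction this link collapses to $\sd f(\alpha)$, which is a cone. So $\alpha$
can be deleted by collapses.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cylinder}(2)]
We again use induction on $\dim A$. Split the moves (S) and (T) into elementary
collapses. Split each excision into excisions of one face on either side, in order
of decreasing dimension. It is enough to show that
\[
\sd A\cup C(A_0,K_0)\searrow\sd A\cup C(A_1,K_1)
\]
for each such move from $(A_0,K_0)$ to $(A_1,K_1)$. Every chain that has to
disappear contains an element of $K_0$. So all faces containing such a chain lie
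in $C(A_0,K_0)$.

\emph{Move (T), removing $\sigma\subset\tau$.} Since $f(A_0)\subseteq K_1$,
neither face lies below an element of $A_0$. The link of the vertex $\sigma$ is a
cone with apex $\tau$, so we can delete $\sigma$. The link of $\tau$ is then
$\sd(\partial\tau\setminus\{\sigma\})$. It is collapsible, because
$\partial\tau\setminus\{\sigma\}$ is a cone. So we can delete $\tau$.

\emph{Move (S), removing $\sigma\subset\tau$.} We must remove the chains that
contain an element of $K_0$ and at least one of $\sigma,\tau$. Those containing
$\sigma$ come in pairs $c\cup\{\sigma\}\subset c\cup\{\sigma,\tau\}$, where $c$ is
a chain below $\sigma$. We collapse these pairs in order of decreasing $|c|$.

Put $J=\partial\tau\setminus\{\sigma\}$. The remaining chains are
$c\cup\{\tau\}$, where $c$ is a face of $C(J,f(\tau))$ outside $\sd J$. The map
$J\to f(\tau)$ is simplicially cancellable: collapse the cone $J$ to its apex $v$,
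collapse the simplex $f(\tau)$ to $f(v)$, and excise. By induction,
$C(J,f(\tau))\searrow\sd J$. Adding the vertex $\tau$ to both faces of each
elementary collapse in this sequence gives collapses that remove the remaining
chains.

\emph{Move (E), removing $\alpha$ and $\beta=f(\alpha)$.} Here $\alpha$ and
$\beta$ are maximal in $A_0$ and $K_0$, and $\alpha$ is the only element above
$\beta$. The link of $\beta$ is therefore a cone with apex $\alpha$, and we delete
$\beta$. It remains to remove the chains $c\cup\{\alpha\}$, where $c$ is a face of
$C(\partial\alpha,\partial\beta)$ outside $\sd\partial\alpha$. There are none if
$\alpha$ is a vertex. Otherwise $\partial\alpha\to\partial\beta$ is an
isomorphism, hence simplicially cancellable, and we finish by induction as in the
previous case.
\end{proof}

For Proposition~\ref{p:chain} we need to extend cancellable maps over cells. All
polyhedra in the rest of this section have dimension at most $3$, and
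$k\in\{2,3\}$.

Let $\theta$ be a free homotopy class of maps $S^{k-1}\to Q$. We say that
$P\supseteq Q$ arises by \emph{attaching a $k$-cell along $\theta$} if there is an
oriented PL $k$-ball $e\subseteq P$ such that
\begin{itemize}
\item its interior $\mathring e$ is open in $P$ and disjoint from $Q$;
\item $P\setminus\mathring e\searrow Q$;
\item $\partial e$ is homotopic to $\theta$ in $P\setminus\mathring e$.
\end{itemize}
Such a $P$ exists for every $\theta$: take the cylinder of a simplicial
representative of $\theta$, and cone off the source. Several cells are attached by
taking a union of such polyhedra that meet pairwise in $Q$.

\begin{lemma}\label{l:extend}
Let $Q'\rhd Q$ by a chain with composition $g$. Suppose that $P'$ arises from $Q'$
by attaching cells along $\theta_1,\dots,\theta_n$, and that $P$ arises from $Q$
by attaching cells along $g_*\theta_1,\dots,g_*\theta_n$. Then $P'\rhd P$.
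\end{lemma}

\begin{proof}
By attaching corresponding cells to the intermediate polyhedra, we may assume that
$g$ itself is cancellable. We describe the case of one cell; several cells are
treated simultaneously in the same way.

Let $e'\subseteq P'$ and $e\subseteq P$ be the balls. Let $e''$ be the smaller
ball obtained from $e'$ by removing a collar. On $P'\setminus\mathring e'$, define
$f$ as a PL deformation retraction to $Q'$ followed by $g$. On $e''$, let $f$ be
an orientation-preserving PL homeomorphism onto $e$. The maps on the two ends of
the collar are homotopic in $P\setminus\mathring e$. So $f$ extends over the
collar by a PL map to $P\setminus\mathring e$.

To cancel $f$, first excise $\mathring e''$ and $\mathring e$. Collapse the source
through the collar and then to $Q'$. Collapse the target to $Q$. Finish with the
moves that cancel $g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:chain}]
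If $P\searrow Q$, then both the inclusion $Q\to P$ and any PL retraction $P\to Q$
are cancellable, by one collapse and one excision.

Triangulate $B$, and let $Z$ be its $2$-skeleton, which is simply connected.
Suppose that $Z$ has $b$ triangles, and $n$ edges outside a spanning tree. Let $R$
be the $1$-skeleton together with a cone over each of the $n$ fundamental cycles.
Then $R$ is collapsible. Write $W_j$ for the wedge of $j$ two-dimensional spheres.
Lemma~\ref{l:extend} gives
\[
W_b\ \rhd\ R\cup Z\ \rhd\ Z\vee W_n .
\]
For the first relation, extend $\mathrm{point}\to R$ over the $b$ triangles. For
the second, note that both polyhedra arise from $Z$ by attaching $n$ cells along
the trivial class, and extend the identity of $Z$.

Let $B^+$ be $B$ with $n$ three-dimensional balls wedged on at boundary points.
Then $B^+\searrow B$, so $B^+\rhd B$. Also, $B^+$ arises from $Z\vee W_n$ by
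attaching $3$-cells. The map $W_b\to Z\vee W_n$ is a homotopy equivalence, so
their attaching classes lift. Lemma~\ref{l:extend} gives $Y\rhd B^+$, where $Y$
arises from $W_b$ by attaching $3$-cells. As $Y$ is contractible, the attaching
classes form a basis $\theta_1,\dots,\theta_b$ of $\pi_2(W_b)=\Z^b$.

For $i\ne j$, the classes $\theta_i$ and $\theta_i\pm\theta_j$ become equal once
all cells except the $i$th are attached. So by Lemma~\ref{l:extend}, applied to
the identity of that polyhedron, this change of basis gives a polyhedron
$Y'\rhd Y$. Permuting the classes or changing their signs does not change the
polyhedron. These operations lead to the standard basis, whose cells we may attach
so as to obtain a wedge of $b$ balls. That wedge is collapsible. Altogether,
$\mathrm{point}\rhd Y\rhd B^+\rhd B$.
\end{proof}

\section{Balls and spheres}\label{s:spheres}

We deduce Theorem~\ref{t:spheres} by thickening $K=K(w)$. We use the following
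result of Magnard, Skotnica and Tancer \cite{MST21}.

\begin{theorem}\label{t:mst}
Let $L$ be a pure complex. Suppose that the link of every face of $L$, including
the empty face, either is empty or becomes collapsible after removing some of its
facets. Then $\sd\sd L$ is vertex decomposable.
\end{theorem}

We also use that links, joins and skeleta of shellable complexes are shellable,
that the barycentric subdivision of a shellable complex is vertex decomposable,
and that a shellable manifold is a PL ball or sphere \cite{Bjo95,BW96,PB80}.

\heading{A neighborhood of $K$.}
Fix $d\ge9$. Any five vertices of a cyclic $(d+1)$-polytope span a face. So $K$ is
a subcomplex of the boundary $S$ of such a polytope, and $S$ can be computed in
polynomial time. Put $T=\sd S$ and $L=\sd K$. Then $L$ is an induced subcomplex of
the shellable sphere $T$.

Let $h\colon|T|\to[0,1]$ be linear on faces, with value $0$ at the vertices of $L$
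and value $1$ at the other vertices. The set $h^{-1}[0,\frac12]$ is a regular
neighborhood of $L$. It is thus a PL $d$-manifold homotopy equivalent to $K$
\cite[Chapter 3]{RS72}. It is a polytopal complex with cells
\[
\sigma^+=\sigma\cap h^{-1}[0,\tfrac12]\quad\text{and}\quad
\sigma^0=\sigma\cap h^{-1}(\tfrac12),
\]
for those $\sigma\in T$ for which these sets are non-empty. Let $N$ be the order
complex of its poset of cells.

\begin{lemma}\label{l:nbhd}
If $K$ is collapsible, then $N$ satisfies the hypothesis of Theorem~\ref{t:mst}.
\end{lemma}

\begin{proof}
Delete the vertices $\sigma^0$ of $N$ in order of decreasing dimension of
$\sigma$. At the time of deletion, the link of $\sigma^0$ is a cone with apex
$\sigma^+$. Next delete the vertices $\sigma^+$ with $\sigma\notin L$, in order of
increasing dimension. Now the link is a cone whose apex is the face
$\sigma\cap|L|$. Therefore $N\searrow\sd L$, and $N$ is collapsible.

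Consider a non-empty chain whose largest element is $\sigma^0$. In its link,
delete the vertices $\tau^0$ with $\tau\supsetneq\sigma$ as above. A cone with
apex $\sigma^+$ remains, so the link is collapsible.

Finally, consider a chain whose largest element is $\sigma^+$. Its link is the
join of $\sd\lk(\sigma,T)$ with order complexes of open intervals in the face
lattice of the polytope $\sigma^+$. Each factor is empty or a shellable sphere,
and hence so is the link. A shellable sphere becomes collapsible when the last
facet of a shelling is removed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:spheres}]
Let $Q=\sd\sd N$. As $d$ is fixed, $Q$ is computable in polynomial time. If $w=1$,
then $Q$ is vertex decomposable by Theorem~\ref{t:mst} and Lemma~\ref{l:nbhd}, and
so it is a ball. If $w\ne1$, then $Q$ is acyclic and not simply connected. This
proves item 1.

For item 2, glue two copies $Q$ and $Q'$ along their boundaries. The boundary is
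an induced subcomplex, so the double $\Sigma$ is a simplicial complex. It is a
closed PL manifold, and it is a homology sphere by Lefschetz duality and the
Mayer--Vietoris sequence. It retracts onto $Q$, so it is not simply connected if
$w\neq1$.

If $w=1$, let $F_1,\dots,F_n$ be a shelling of $Q$. We claim that
$F_1,\dots,F_n,F_n',\dots,F_1'$ is a shelling of $\Sigma$. Each
$Q_i'=F_1'\cup\dots\cup F_i'$ is a PL ball, and the facets preceding $F_i'$ in our
order form the closure of $\Sigma\setminus Q_i'$. They meet $F_i'$ in
$F_i'\cap\partial Q_i'$. This is the non-empty union of those $(d-1)$-faces of
$F_i'$ that are not in $Q_{i-1}'$, which proves the claim. So $\sd\Sigma$ is a
vertex decomposable sphere, and the reduction outputs $\sd\Sigma$.

For item 3 with $d\ge9$, use $Q$. All its links, including $Q$ itself, are acyclic
or spheres, so $Q$ is Cohen--Macaulay. For $2\le d\le8$, take the barycentric
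subdivision of the $d$-skeleton of the $9$-dimensional complex $Q$. It is
Cohen--Macaulay and has the same fundamental group as $Q$. If $w=1$, it is vertex
decomposable.
\end{proof}

\section{Conclusion}\label{s:conclusion}

The hardness of collapsibility is shared by every sufficient condition for
contractibility that is at least as general. We end with one strengthening and the
cases that remain open.

\heading{Non-evasive complexes.}
The barycentric subdivision of a collapsible complex is non-evasive \cite{Wel99}.
Using $\sd K(w)$, we can therefore replace `collapsible' by `non-evasive' in
Theorem~\ref{t:main}.

\heading{Dimension three.}
Greedy collapsing takes every collapsible $3$-complex to a complex of dimension at
most $2$ \cite[Section 2]{Tan16}. By Wright's theorem \cite{Wri75}, the balanced
presentation read from the result is stably Andrews--Curtis trivial. So
Theorem~\ref{t:main} for $d=3$ would show that it is NP-hard to distinguish stably
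Andrews--Curtis trivial presentations from presentations of non-trivial groups.
Our proof cannot give this as it stands, because both the construction of $B$ and
Proposition~\ref{p:chain} use $3$-cells.

\begin{question}
Is it NP-hard to distinguish collapsible $3$-complexes from non-contractible ones?
\end{question}

\heading{Spheres of lower dimension.}
The bound $d\ge9$ comes only from embedding a $4$-complex in the boundary of a
neighborly polytope. Topological sphere recognition is undecidable already for
$d\ge4$ \cite{VKF74,MV26}.

\begin{question}
Does item 2 of Theorem~\ref{t:spheres} hold for $4\le d\le8$? Does it hold in some
fixed dimension with boundaries of simplicial polytopes as the positive instances?
\end{question}

\end{document}
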